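# Parameter-robust solvers of linear cost for rotating and stratified flows in general containers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Implicit discretizations of rapidly rotating, stratified, incompressible flow lead to saddle-point systems dominated by their skew-symmetric part. We construct a preconditioner for the three-dimensional problem on a staggered grid, in any Lipschitz container and with any local dissipative wall condition. The preconditioned iteration contracts by an absolute factor, independent of the Ekman number, the stratification, the time step, the mesh size, the wall law and the container. On $N$ cells an iteration takes $O(N)$ arithmetic operations. The set-up takes $O(N^{7/6}\log^6N)$ operations with classical elimination and $O(N)$ with fast matrix multiplication. The same results hold for flows in a uniform magnetic field at arbitrary Hartmann number.

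**Keywords:** Stokes–Coriolis system; Boussinesq equations; operator preconditioning; wavelets; nested dissection.

**MSC:** 65F08, 65N22, 65T60, 76U05.

## 1. Introduction

### 1.1. Scope

We study the linear systems that arise when viscosity, rotation and buoyancy are treated implicitly in a three-dimensional incompressible flow. At small Ekman number the Coriolis term dominates the matrix. Solutions then form columns along the rotation axis, which connect distant parts of the wall and are controlled by thin boundary layers [12]. The question is whether such systems can be solved, in a container of general shape, at a cost proportional to the number of unknowns and independent of the physical parameters.

Operator preconditioning [22] answers the corresponding question for the Stokes equations. With rotation, the available results are partial. A robust multigrid method is known for the two-dimensional velocity problem without the incompressibility constraint [23]. Splitting methods and Schur complement approximations for rotation terms are developed in [4, 24]. For tide models, the weighted-norm estimate of [17] is uniform only if the time step resolves the rotation. Multigrid convergence independent of the time step has been observed numerically for the linear rotating shallow water equations [3].

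The situation in magnetohydrodynamics (MHD) is similar. The theory in [21] requires a time step bounded by the inverse square of the field strength, and the robustness of the augmented Lagrangian solvers in [18, 25] is demonstrated by experiments. To our knowledge, the best parameter-uniform bound for rotating flow in a general three-dimensional container is that of nested dissection [10, 20]. It requires $O(N^{4/3})$ operations per solve, after a factorization costing $O(N^{2\omega/3})$, where $\omega$ is the exponent of the matrix multiplication used.

Here we obtain $O(N)$ operations per iteration with an absolute contraction factor (Theorems 3.1 and 4.1). The preconditioner retains the skew-symmetric terms, the constraints and the wall terms exactly. Only the bulk dissipation is replaced, by an equivalent sum of squares of wavelet coefficients. The resulting system splits into blocks of bounded size and one wall block. The wall block contains the long columnar modes, so it is not a planar problem, but it can still be solved at sublinear cost per right-hand side.

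Several ingredients are known. Wavelets that commute with differentiation are due to Lemarié-Rieusset [19]; see also [26]. Tensor-product splittings for anisotropic problems appear in [13]. Preconditioners that retain the constraints, the skew-symmetric part, or weighted interface terms are studied in [16], [11] and [5], respectively. Reduction to a boundary system goes back to capacitance matrices [6]. Direct solvers are applied to boundary wavelets in [7], and nested dissection is used in wavelet coordinates in [14].

Our results concern linear problems on a Cartesian grid aligned with the rotation axis and with gravity, with constant rotation rate and buoyancy frequency. Rotation is discretized on Arakawa's E-grid [2]; the averaged Coriolis term of the C-grid is not covered. Operations are counted in exact arithmetic. We do not optimize constants or report computations.

### 1.2. Outline

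Section 2 introduces the equations and the class of discrete problems, and shows why a Stokes preconditioner is insufficient. Section 3 defines the weighted norm and proves uniform convergence. Section 4 bounds the cost and treats variable coefficients, other wall configurations and magnetized flows. Appendix A constructs the one-dimensional wavelets.

### 1.3. Preliminaries

Let $n=2^J\ge4$, $N=n^3$ and $L=(J+1)^2$. The set of cells is $\mathbb G=(\mathbb Z/n\mathbb Z)^3$. Grid functions are $n$-periodic. Each component lives on a lattice $\mathbb Z^3+\epsilon$ with $\epsilon\in\{0,\frac12\}^3$, and its value at $g+\epsilon$ is assigned to the cell $g$. We write $(\cdot,\cdot)$ for the Euclidean product and $(\cdot,\cdot)_\Sigma$ for its restriction to the cells of $\Sigma$. The centred differences
$$D_iy(\cdot)=y(\cdot+e_i/2)-y(\cdot-e_i/2)$$
satisfy $D_i^T=-D_i$. The horizontal gradient $\nabla_\perp=(D_1,D_2)$ acts componentwise.

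In the horizontal plane we use three spaces:

- $E^0$, the scalars on $(\mathbb Z+\frac12)^2$;
- $E^1$, the pairs $(v_1,v_2)$ with $v_1$ on $(\mathbb Z+\frac12)\times\mathbb Z$ and $v_2$ on $\mathbb Z\times(\mathbb Z+\frac12)$;
- $E^2$, the scalars on $\mathbb Z^2$.

They form a complex $E^0\xrightarrow{d}E^1\xrightarrow{d}E^2$, where, for $\Phi\in E^0$, $v\in E^1$ and $p\in E^2$,
$$d\Phi=(D_2\Phi,-D_1\Phi),\quad dv=D_1v_1+D_2v_2,\quad d^Tv=D_1v_2-D_2v_1,\quad d^Tp=-\nabla_\perp p. \tag{1.1}$$

For integers $|t|\le2$, let $E^k_t$ be the space of $E^k$-valued functions of $x_3\in\mathbb Z+t/2$, and let $E^{k*}_t$ be a second copy of it. We call these *labelled spaces*. The labels will determine which basis is used. They are connected by the arrows
$$d:E^k_t\to E^{k+1}_t,\qquad D_3:E^k_t\to E^k_{t-1},\qquad d^T:E^{(k+1)*}_t\to E^{k*}_t,\qquad D_3:E^{k*}_{t-1}\to E^{k*}_t. \tag{1.2}$$

A family $\{\gamma\}$ is *Bessel* if $\sum_\gamma|(y,\gamma)|^2\lesssim\|y\|^2$, or equivalently $\|\sum c_\gamma\gamma\|^2\lesssim\sum c_\gamma^2$. It is a *frame* if also $\|y\|^2\lesssim\sum_\gamma|(y,\gamma)|^2$. If a basis and its dual are both Bessel, then both are frames. Tensor products of frames are frames. Hidden constants in norm estimates are absolute.

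## 2. Governing equations and weak formulation

Let $\Omega$ be a Lipschitz domain with closure in $(0,1)^3$. The velocity $u$, the pressure $p$ and the scaled buoyancy $\theta$ satisfy
$$
\begin{aligned}
\alpha u-\nu\Delta u+f\,e_3\times u-N_b\,\theta e_3+\nabla p&=F_u,\\
\alpha\theta-\kappa\Delta\theta+N_b\,u_3&=F_\theta,\\
\operatorname{div}u&=0 .
\end{aligned}\tag{2.1}
$$
Here $\alpha\ge0$ is the inverse time step, with $\alpha=0$ for steady flow. The constants $\nu,\kappa\ge0$ are the viscosity and diffusivity, $f$ is the Coriolis parameter and $N_b$ is the buoyancy frequency. The Ekman number is $\nu/|f|$.

We discretize with mesh size $h=1/n$ on the E-grid, which consists of two marker-and-cell (MAC) grids shifted horizontally by $(\frac12,\frac12)$. The unknown $x$ has the components
$$u_\perp\in E^1_0,\quad u_3\in E^2_1,\quad \theta\in E^{2*}_1,\qquad \bar u_\perp\in E^{1*}_0,\quad \bar u_3\in E^{0*}_{-1},\quad \bar\theta\in E^0_{-1}. \tag{2.2}$$
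Bars refer to the second grid, where $\bar u_\perp$ stores the rotated velocity $e_3\times u=(-u_2,u_1)$. Denote the components of a test function $y$ by primes. Away from the walls, centred second-order differences give the symmetric form, skew-symmetric form and constraint
$$
\begin{aligned}
a(x,y)&=\sum_{v}\Big[\alpha(v,v')+\frac{\nu_v}{h^2}\big((\nabla_\perp v,\nabla_\perp v')+(D_3v,D_3v')\big)\Big],\\
s(x,y)&=f\big[(\bar u_\perp,u'_\perp)-(u_\perp,\bar u_\perp')\big]
+N_b\big[(u_3,\theta')-(\theta,u_3')+(\bar u_3,\bar\theta')-(\bar\theta,\bar u_3')\big],\\
Bx&=\big(du_\perp+D_3u_3,\ d^T\bar u_\perp+D_3\bar u_3\big).
\end{aligned}\tag{2.3}
$$
The sum runs over the six components in (2.2), with $\nu_v=\nu$ for velocities and $\nu_v=\kappa$ for buoyancies.

We now add walls and isolate the structure that the proofs use. Let $X$ be a product of labelled spaces. An operator from $X$ to a labelled space is *compatible* if it is a linear combination, with constant real coefficients, of components of $x$, each followed by a possibly empty chain of arrows (1.2) ending in that space.

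Let $\Gamma\subset\mathbb G$ be a set of *wall cells* and put $I=\mathbb G\setminus\Gamma$. Fix an integer $m$, and let $z_g(x)$ be the vector of all values of $x$ within distance $m$ of the cell $g$.

**Definition 2.1.** A triple $(a,s,B)$ is *admissible* if
$$
\begin{aligned}
a(x,y)&=\sum_r(R_rx,R_ry)_I+\sum_{g\in\Gamma}z_g(y)^T\mathsf A_gz_g(x),\\
s(x,y)&=\sum_r\big[(S_rx,S_r'y)_I-(S_ry,S'_rx)_I\big]+\sum_{g\in\Gamma}z_g(y)^T\mathsf S_gz_g(x),\\
Bx&=\Big(\big((B_rx)|_I\big)_r,\ \big(\mathsf B_gz_g(x)\big)_{g\in\Gamma}\Big),
\end{aligned}\tag{2.4}
$$
with the following properties.

- Each $R_r$ is compatible, or is $\nabla_\perp$ applied to a compatible operator.
- The operators $B_r$, $S_r$ and $S_r'$ are compatible, and $S_r,S_r'$ map into a pair $E^k_t$, $E^{k*}_t$.
- The matrices $\mathsf A_g$ are symmetric positive semidefinite, the $\mathsf S_g$ are skew-symmetric, and the $\mathsf B_g$ are arbitrary.
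- The number of components, the number of terms, the stencil radii and the number of rows of $\mathsf B_g$ are at most $m$.

No bound is imposed on any coefficient or matrix entry. The discrete problem is to find $x\in X$ and a multiplier $p$ such that
$$a(x,y)+s(x,y)+(p,By)=F(y)\quad\forall y\in X,\qquad Bx=F_B. \tag{2.5}$$
We assume only that a solution exists. Undetermined pressure modes are allowed.

The terms in (2.3) have the required form, as one checks from (1.2) and (2.2). To treat a container, let $\Gamma$ consist of the cells within a fixed number of mesh widths of $\partial\Omega$. Consider any scheme that uses (2.3) in $\Omega\setminus\Gamma$ and a closure given by matrices $\mathsf A_g,\mathsf S_g,\mathsf B_g$ on $\Gamma$. For example, the staircase no-slip closure keeps (2.3) near $\Omega$ and constrains the adjacent exterior values to vanish.

On the remaining cells of $\mathbb G$ we use (2.3) again, with zero data. If $\Gamma$ is wide enough, these exterior equations share no unknown with the physical ones. The physical problem is therefore a direct summand of an admissible problem.

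Since $\partial\Omega$ is a finite union of Lipschitz graphs, there is a constant $C_\Gamma$, independent of $n$, such that for all $1\le\delta\le w\le n$
$$\text{the part of $\Gamma$ in any cube of side $w$ is covered by at most } C_\Gamma(w/\delta)^2 \text{ cubes of side }\delta. \tag{2.6}$$
This is the only geometric property we need. It implies $|\Gamma|=O(n^2)$.

**Example 2.1 (A Stokes preconditioner).** Suppose that (2.5) is preconditioned by dropping $s$ and solving the remaining problem exactly. Take (2.3) with $\nu>0$ and no walls, and consider the eigenvalues of $a+s$ relative to $a$ on $\ker B$.

Let $u_\perp=d\Phi$ with $\Phi$ independent of $x_3$, and let all other components vanish. For $y\in\ker B$ we have
$$s(x,y)=-f(\Phi,d^T\bar u'_\perp)=f(\Phi,D_3\bar u_3')=0,$$
so $1$ is an eigenvalue. The choice $u_\perp=(\cos(2\pi x_3/n),0)$, $\bar u_\perp=\pm\mathrm iu_\perp$ gives the eigenvalues
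$$1\pm\frac{\mathrm if}{\alpha+4\nu n^2\sin^2(\pi/n)} .$$
The condition number is thus at least $|f|/(\alpha+4\pi^2\nu)$. For steady flow this grows like the inverse Ekman number.

## 3. Uniform convergence in a weighted norm

Lemma 3.1 below provides, in the target space of each operator $R_r$, a family of localized functions $\gamma^r_{\lambda,\iota}$ such that
$$\|v\|^2\le\sum_{\lambda,\iota}|(v,\gamma^r_{\lambda,\iota})|^2\le K\|v\|^2, \tag{3.1}$$
where $K$ is an absolute constant. We define
$$\tilde a(x,y)=\sum_r\sum_{\lambda,\iota}(R_rx,\gamma^r_{\lambda,\iota})_I\,(R_ry,\gamma^r_{\lambda,\iota})_I+\sum_{g\in\Gamma}z_g(y)^T\mathsf A_gz_g(x). \tag{3.2}$$
Write $|\cdot|_a$ and $|\cdot|_{\tilde a}$ for the seminorms of $a$ and $\tilde a$, and $A,\tilde A,S$ for the matrices of $a,\tilde a,s$. The system matrix and the preconditioner are
$$\mathcal A=\begin{pmatrix}A+S&B^T\\B&0\end{pmatrix},\qquad \mathcal P=\begin{pmatrix}\tilde A+S&B^T\\B&0\end{pmatrix},$$
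and the iteration is
$$\mathcal P\begin{pmatrix}x^{(k+1)}-x^{(k)}\\p^{(k+1)}-p^{(k)}\end{pmatrix}=\begin{pmatrix}F\\F_B\end{pmatrix}-\mathcal A\begin{pmatrix}x^{(k)}\\p^{(k)}\end{pmatrix}. \tag{3.3}$$

**Theorem 3.1.** *Let $(a,s,B)$ be admissible and let $(x,p)$ solve (2.5). For any initial guess, every system (3.3) is solvable. For any choice of solutions and all $k\ge1$, we have $Bx^{(k)}=F_B$ and*
$$|x-x^{(k)}|_a\le\sqrt K\,(1-1/K)^k\,|x-x^{(0)}|_a. \tag{3.4}$$
*Moreover, for all $y\in X$,*
$$\big|F(y)-(a+s)(x^{(k)},y)-(p^{(k)},By)\big|\le2K(1-1/K)^k\,|x-x^{(0)}|_a\,|y|_a. \tag{3.5}$$

*Proof.* Apply (3.1) to the function equal to $R_ry$ on $I$ and to zero on $\Gamma$. This gives $a\le\tilde a\le Ka$, and hence
$$0\le\tilde a-a\le(1-1/K)\,\tilde a. \tag{3.6}$$
Put $e^{(k)}=x-x^{(k)}$. A functional that vanishes on $\ker B$ lies in the range of $B^T$. Solving (3.3) therefore amounts to finding $e^{(k+1)}\in\ker B$ with
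$$(\tilde a+s)(e^{(k+1)},y)=(\tilde a-a)(e^{(k)},y)\qquad\forall y\in\ker B. \tag{3.7}$$
Suppose $y\in\ker B$ satisfies $(\tilde a+s)(\cdot,y)=0$ on $\ker B$. Then $\tilde a(y,y)=0$, so the right-hand side of (3.7) vanishes at $y$ by (3.6). Thus (3.7) is solvable.

Testing (3.7) with $y=e^{(k+1)}$ removes $s$. The Cauchy–Schwarz inequality for $\tilde a-a$ gives
$$|e^{(k+1)}|_{\tilde a}\le(1-1/K)\,|e^{(k)}|_{\tilde a},$$
which implies (3.4). By (3.3), the residual in (3.5) equals $(\tilde a-a)(e^{(k-1)}-e^{(k)},y)$. Its modulus is at most $2(1-1/K)^k|e^{(0)}|_{\tilde a}|y|_{\tilde a}$, and (3.5) follows. ∎

The next lemma supplies (3.1), together with the properties that make $\mathcal P$ cheap to invert. Constants describing the boxes may depend on $m$.

**Lemma 3.1.** *There are an index set, periodic boxes $Q_\lambda$, and a basis of each labelled space with at most two elements per index $\lambda$, with the following properties. Here $P_\lambda$ denotes the coordinate projection, acting componentwise on $X$.*

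*(a) Each index has a level $(\delta,\ell)\in\{2,4,\dots,n\}^2$. The boxes of one level have size comparable to $\delta\times\delta\times\ell$ and lie, with bounded multiplicity, on a lattice of comparable spacing.*

*(b) The bases of $E^k_t$ and $E^{k*}_t$ are dual to each other, and $RP_\lambda=P_\lambda R$ for every compatible $R$.*

*(c) Let $R$ be compatible, or $\nabla_\perp$ applied to a compatible operator. Its target space contains functions $\gamma_{\lambda,\iota}$, boundedly many for each $\lambda$, that satisfy (3.1) and*
$$(Rx,\gamma_{\lambda,\iota})=(RP_\lambda x,\gamma_{\lambda,\iota}). \tag{3.8}$$
*For compatible $R$ they are a fixed multiple of the dual basis.*

*(d) All these functions with index $\lambda$ vanish within distance $m$ of every cell outside $Q_\lambda$.*

*(e) Synthesis in each basis, and its transpose, cost $O(N)$ operations.*

*Proof.* We use the functions $\varphi^t_{j,l}$ and $\psi^t_{j,l}$ of Lemma A.1. The argument has five steps.

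1. *Scalar bases in the plane.* For $\mu=(i,j,k,l)$ with $i\in\{1,2\}$ and $1\le j\le J$, set
$$\Psi^{t_1,t_2}_\mu=\begin{cases}\psi^{t_1}_{j,k}\otimes\varphi^{t_2}_{j-1,l},&i=1,\\ \varphi^{t_1}_{j,l}\otimes\psi^{t_2}_{j,k},&i=2.\end{cases} \tag{3.9}$$
Thus $i$ is the direction of the wavelet factor. We call $(t_1,t_2)$ the type. There are $3n^2\sum_{j=1}^J4^{-j}=n^2-1$ indices.

   By Lemma A.1(iii), the families of types $(t_1,t_2)$ and $(-t_1,-t_2)$ are biorthogonal up to signs. For equal $i$ this is immediate. For $i=1$ at scale $j$ and $i=2$ at scale $j'$, the first factors are orthogonal if $j'\ge j$, and the second factors are orthogonal if $j'<j$.

   All $\Psi_\mu$ have mean zero. Adding the normalized constant, with index $\mu=0$, therefore gives a basis. This basis and its dual are Bessel by Lemma A.1(iv).

2. *Bases adapted to $d$.* In $E^0$ take $V_\mu=\Psi^{1,1}_\mu$, with dual $\tilde V_\mu=\pm\Psi_\mu^{-1,-1}$. In $E^2$ take the orthonormal functions $C_\mu=\Psi^{0,0}_\mu$. In $E^1$ define
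$$
\begin{aligned}
Y_\mu&=(\Psi^{1,0}_\mu,0),&Z_\mu&=\pm(0,\Psi_\mu^{0,-1})&&\text{if }i=1,\\
Y_\mu&=(0,\Psi^{0,1}_\mu),&Z_\mu&=\pm(\Psi_\mu^{-1,0},0)&&\text{if }i=2.
\end{aligned}
$$
By Lemma A.1(ii), with suitable signs,
$$dY_\mu=2^{-j}C_\mu,\qquad d^TZ_\mu=2^{-j}\tilde V_\mu.$$
Also $(Y_\mu,Z_{\mu'})=0$ for all $\mu,\mu'$. Indeed, for equal $i$ the two functions occupy different components, and for different $i$ Step 1 applies.

   Together with $d\circ d=0$, this shows that $\{2^jdV_\mu,\,Y_\mu\}$ and $\{Z_\mu,\,2^jd^TC_\mu\}$ are biorthogonal. All these functions have mean zero. Adding the two normalized constant fields gives $2n^2$ functions in each family, so they are dual bases of $E^1$.

   By Lemma A.1(ii), their components are bounded combinations of at most two neighbouring functions (3.9). Both bases are therefore Bessel. The operator $d$ maps each primal basis function to zero or to a multiple of a basis function with the same index.

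3. *Horizontal gradients.* Let $\{e\}$ be a basis from Step 2, its dual, or a scalar basis from Step 1 with $t_1,t_2\in\{0,1\}$. Write $\tilde e$ for the function dual to $e$. The sums below omit the constants.

   All types involved lie in $\{-1,0,1\}^2$, so $\{2^j\nabla_\perp e\}$ is Bessel by Lemma A.1(ii) and (iv). Now raise the type of the wavelet factor of $\tilde e$ by one, change the sign, and place the result in the slot of $D_i$, with zero in the other slot. This gives a Bessel family $\{\gamma_e\}$ with $\nabla_\perp^T\gamma_e=2^{-j}\tilde e$. Since
$$\nabla_\perp y=\sum_e2^{-j}(y,\tilde e)\,2^j\nabla_\perp e,\qquad 2^{-j}(y,\tilde e)=(\nabla_\perp y,\gamma_e),$$
the two Bessel bounds yield
$$\|\nabla_\perp y\|^2\simeq\sum_e4^{-j}|(y,\tilde e)|^2=\sum_e|(\nabla_\perp y,\gamma_e)|^2. \tag{3.10}$$

4. *A frame for the target space of $\nabla_\perp$.* Put $\nabla'=(-D_2,D_1)$, acting componentwise. By the discrete Fourier transform, every element $v$ of the target space has an orthogonal decomposition
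$$v=\nabla_\perp y+\nabla'\zeta+v_0,$$
where $v_0$ is constant. For each component of $\zeta$, choose the scalar basis with $t_1,t_2\in\{0,1\}$ that lives on its lattice, and set $\gamma'_\Psi=2^j\nabla'\Psi$. This family is Bessel, and $\nabla_\perp^T\gamma'_\Psi=0$. Applying (3.10) to $\zeta$ gives
$$\|\nabla'\zeta\|^2=(v,\nabla'\zeta)=\sum_\Psi2^{-j}(\zeta,\tilde\Psi)(v,\gamma'_\Psi)\lesssim\|\nabla'\zeta\|\Big(\sum_\Psi|(v,\gamma'_\Psi)|^2\Big)^{1/2}.$$
Applying (3.10) to $y$, and using that $\{\gamma_e\}$ is Bessel, gives
$$\|\nabla_\perp y\|^2\lesssim\sum_e|(v,\gamma_e)|^2+\|\nabla'\zeta\|^2+\|v_0\|^2.$$
Hence the $\gamma_e$, the $\gamma'_\Psi$ and the normalized constants form a frame. The product of $\nabla_\perp y$ with any of them is either zero or a multiple of a coefficient of $y$ with the same index.

5. *The vertical direction.* On $\mathbb Z+t/2$ use the basis formed by the $\psi^t_\tau$, $\tau=(j_3,l)$, and the normalized constant, with index $\tau=0$. By Lemma A.1, this basis and its dual are Bessel, and $D_3$ preserves the index $\tau$.

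   Equip $E^k_t$ with the tensor product of this basis and the primal basis of Step 2. Equip $E^{k*}_t$ with the dual basis. The index is $\lambda=(\mu,\tau)$, with level $(2^j,2^{j_3})$, where constants are given the scale $n$.

   The first two arrows in (1.2) preserve $\lambda$. Up to sign, the other two are their transposes, so (b) holds. For compatible $R$, the dual basis is a frame and (3.8) follows from (b). For gradients, take the tensor product of the frame of Step 4 with the vertical dual basis.

   There are finitely many labelled spaces, so one rescaling gives (3.1) with an absolute $K$. Properties (a) and (d) follow from the supports in Lemma A.1. Property (e) follows from the pyramid algorithm based on Lemma A.1(i), combined in $E^1$ with one application of $d$ or $d^T$. ∎

If $a$ is definite on $\ker B$, the proof of Theorem 3.1 shows that the preconditioned operator on $\ker B$ has condition number at most $2K-1$ in the norm $|\cdot|_{\tilde a}$. This bound does not depend on $\Gamma$.

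## 4. Realization and cost of the preconditioner

Let $\omega\in(2,3]$ be such that $b\times b$ matrices can be multiplied in $O(b^\omega)$ operations. Constants in this section depend only on $m$, $C_\Gamma$ and the multiplication algorithm.

**Theorem 4.1.** *Let $(a,s,B)$ be admissible and let $\Gamma$ satisfy (2.6). After a set-up of*
$$O\big(N+N^{(2\omega+1)/6}\log^{2\omega}N\big)$$
*operations, every consistent system with matrix $\mathcal P$ can be solved in $O(N)$ operations. Consequently, for $0<\varepsilon\le\frac12$, the energy error in (2.5) is reduced by the factor $\varepsilon$ in $O(N\log(1/\varepsilon))$ operations, uniformly in all coefficients and wall matrices.*

For $\omega=3$ the set-up cost is $O(N^{7/6}\log^6N)$. It is $O(N)$ for any $\omega<5/2$, and $\omega<2.38$ is available [8]. The proof occupies the next two subsections.

### 4.1. Discrete preconditioner

Let $x_\lambda$ be the coefficient vector of $P_\lambda x$. For $R=R_r$ or $R=B_r$, Lemma 3.1(c) and (d) give
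$$(Rx,\gamma_{\lambda,\iota})_I=(RP_\lambda x,\gamma_{\lambda,\iota})-\sum_{g\in\Gamma\cap Q_\lambda}(Rx,\gamma_{\lambda,\iota})_{\{g\}}. \tag{4.1}$$
Similarly, (b) and (d) give
$$(S_rx,S_r'y)_I=\sum_\lambda(S_rP_\lambda x,S'_rP_\lambda y)-\sum_{g\in\Gamma}(S_rx,S'_ry)_{\{g\}}, \tag{4.2}$$
$$z_g(x)=\sum_{\lambda:\ g\in Q_\lambda}z_g(P_\lambda x). \tag{4.3}$$
Each term with subscript $\{g\}$ depends on $x$ and $y$ only through $z_g(x)$ and $z_g(y)$.

We regard the vectors $z_g$ and
$$\eta_\lambda=\big((R_rx,\gamma^r_{\lambda,\iota})_I\big)_{r,\iota}$$
as additional unknowns, with (4.1) for $R=R_r$ and (4.3) as additional constraints. By (3.2) and (4.2), the form $\tilde a+s$ is then a sum of terms that each involve a single group $(x_\lambda,\eta_\lambda)$ or a single group $z_g$.

We also replace each constraint on $(B_rx)|_I$ by the equivalent constraints on its frame coefficients, written as in (4.1). Every constraint receives a multiplier, which joins the group $\lambda$ or $g$ to which the constraint belongs.

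This extended saddle-point system describes the same constrained problem, so it is consistent whenever the system with matrix $\mathcal P$ is. Any solution gives $x$ by synthesis. Testing with vectors that satisfy the additional constraints also recovers $p$. Its wall part consists of the multipliers of the $\mathsf B_g$. Its bulk part is $(\sum\pi_{\lambda,\iota}\gamma_{\lambda,\iota})|_I$, where the $\pi_{\lambda,\iota}$ are the multipliers of the frame coefficients. By Lemma 3.1(e), transforming the data and recovering $(x,p)$ cost $O(N)$.

All groups have bounded size. The only couplings between different groups join $\lambda$ to a cell $g\in\Gamma\cap Q_\lambda$. Thus every index with $Q_\lambda\cap\Gamma=\emptyset$ forms a separate block, and these blocks cost $O(N)$ in total. The remaining *wall block* has the form
$$\mathsf M=\sum_{g\in\Gamma}\mathsf M_g, \tag{4.4}$$
where $\mathsf M_g$ involves only the group $g$ and the $O(L)$ groups $\lambda$ with $g\in Q_\lambda$. Here the diagonal block of $\lambda$ is assigned to any one cell of $\Gamma\cap Q_\lambda$.

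Entries within a group $\lambda$ are explicit combinations of the coefficients and powers of two. Coupling entries are computed from tabulated values of the one-dimensional wavelets. Assembly therefore costs $O(N+n^2L)=O(N)$.

### 4.2. Dissection of the wall block

For $T\subset\mathbb G$, let $\beta(T)$ be the number of boxes $Q_\lambda$ that contain both a cell of $\Gamma\cap T$ and a cell of $\Gamma\setminus T$. A *dissection* is a binary tree of subsets of $\mathbb G$ with root $\mathbb G$, in which the children partition their parent and each leaf contains at most one wall cell. Discarding nodes without wall cells and contracting nodes with one child leaves $O(n^2)$ nodes.

Lemma 4.1 below constructs a dissection such that
$$\sum_T\beta(T)^q\lesssim L^q\,n^{q+1/2},\qquad 2\le q\le3. \tag{4.5}$$

*Proof of Theorem 4.1.* It remains to solve a consistent system $\mathsf My=r$. Since $\mathsf M$ and its principal submatrices may be singular, we give the elimination explicitly; compare [1].

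For a node $T$, put $\mathsf M_T=\sum_{g\in\Gamma\cap T}\mathsf M_g$. An unknown of $\mathsf M_T$ is *outer* if it belongs to an index counted by $\beta(T)$, and *inner* otherwise. Consider
$$\big\{\big(y_{\rm out},(\mathsf M_Ty)_{\rm out}\big):\ (\mathsf M_Ty)_{\rm in}=r_{\rm in}\big\}.$$
This is a nonempty affine subspace of a space of dimension $O(\beta(T))$, and its direction does not depend on $r$. It is therefore described by $O(\beta(T))$ equations, with a fixed matrix $\mathsf C_T$ and a right-hand side $r_T$.

Let $T_1,T_2$ be the children of $T$. A pair belongs to the subspace of $T$ exactly when there are pairs in the subspaces of $T_1$ and $T_2$ such that

- the values of all shared unknowns agree;
- the two partial sums $\mathsf M_{T_1}y$ and $\mathsf M_{T_2}y$ add up to $r$ at the unknowns that become inner;
- they add up to the prescribed partial sum at the outer unknowns.

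These conditions form a linear system of size $b=O(1+\beta(T_1)+\beta(T_2))$. We eliminate the children's variables by rank-revealing Gaussian elimination, which costs $O(b^\omega)$ for a matrix of any rank [15]. This produces $\mathsf C_T$, a matrix that computes $r_T$ from the right-hand sides, and a matrix that recovers an admissible choice of the children's pairs. At a leaf the same procedure applies with $b=O(L)$.

By (4.5) with $q=\omega$, all these matrices are computed in $O(L^\omega n^{\omega+1/2})$ operations. Given $r$, an upward sweep computes the $r_T$ and a downward sweep recovers $y$. By (4.5) with $q=2$, the sweeps cost $O(L^2n^{5/2})=O(N)$. The residual in (3.3) also costs $O(N)$, so Theorem 3.1 completes the proof. ∎

**Lemma 4.1.** *Under (2.6), a dissection satisfying (4.5) can be constructed in $n^2\log^{O(1)}n$ operations.*

*Proof.* We cut by vertical planes, and use horizontal planes only where a column has become thin and crowded.

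1. *Columns.* Open the horizontal torus into a square along two lines. Cut rectangles recursively across their longer side, at a position in its middle third, until that side is at most $3$. The positions are chosen in Step 3. All aspect ratios are at most $3$, and two cuts reduce the longer side to at most $2/3$ of its length.

   For dyadic $w$, let $\mathcal R_w$ be the set of rectangles with longer side in $(w/2,w]$. These have bounded overlap and area comparable to $w^2$. Hence a square of side $O(w)$ meets $O(1)$ of them.

2. *Counting boxes.* Call a box *active* in $\rho\in\mathcal R_w$ if it contains a wall cell of the column over $\rho$. Writing $\delta_\lambda$ for the horizontal scale of $\lambda$, put
$$M(\rho)=\sum_{\lambda\text{ active in }\rho}\min(1,\delta_\lambda/w).$$
We claim that
$$M(\rho)\lesssim Ln,\qquad\sum_{\rho\in\mathcal R_w}M(\rho)\lesssim Ln^2/w. \tag{4.6}$$
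Fix one of the at most $L$ levels $(\delta,\ell)$. By Lemma 3.1(a), a cube of side $v$, with $1\le v\le\delta$, meets $O(v)$ boxes of this level.

   Suppose $\delta\le w$. By (2.6), the wall cells in one column are covered by $O\big((n/w)(w/\delta)^2\big)$ cubes of side $\delta$. So $O(nw/\delta)$ boxes are active there. Likewise $O(n^2/\delta)$ boxes meet $\Gamma$, and each is active in $O(1)$ members of $\mathcal R_w$. Multiplying by $\delta/w$ gives the contributions $O(n)$ and $O(n^2/w)$.

   Suppose $\delta>w$. A column is covered by $O(n/w)$ cubes of side $w$, and $\Gamma$ by $O(n^2/w^2)$ such cubes. Each cube meets $O(w)$ boxes and $O(1)$ columns. The contributions are again $O(n)$ and $O(n^2/w)$, which proves (4.6).

3. *Vertical cuts.* A uniformly random cut in the middle third meets a given box with probability $O(\min(1,\delta/w))$. We choose the cut that meets the fewest active boxes, so it meets $O(M(\rho))$ of them. The same averaging gives two initial lines that meet $O(Ln)$ boxes containing wall cells.

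   Let $\mathcal S(\rho)$ be the set of active boxes whose horizontal projection meets $\partial\rho$ or the cut of $\rho$. For a terminal rectangle, let it be the set of all active boxes. Then
$$|\mathcal S(\rho)|\lesssim Ln,\qquad\sum_{\rho\in\mathcal R_w}|\mathcal S(\rho)|\lesssim Ln^2/w. \tag{4.7}$$
For terminal rectangles this follows from (4.6), since $w\le4$.

   For the other rectangles, each side lies on an initial line or on the cut of an ancestor, and a box active in $\rho$ is active in all ancestors. This gives the first bound. In the second, boxes with $\delta>w$ are counted by (4.6). A box with $\delta\le w$ is counted $O(1)$ times, and it is met by an initial line or by a cut made at some scale $w'\ge w$. The number of such boxes is at most a multiple of the dyadic sum $\sum_{w'\ge w}Ln^2/w'\lesssim Ln^2/w$.

4. *Horizontal cuts.* A horizontal plane meets $O(w^2L)$ of the boxes that intersect the column over $\rho\in\mathcal R_w$. Going down the tree of rectangles, we give each $\rho$ a set of heights $H(\rho)$ containing that of its parent, starting from the empty set.

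   If $|\mathcal S(\rho)|\le w^2L$, no height is added. Otherwise we order $\mathcal S(\rho)$ by the lower ends of its boxes and add every $(w^2L)$-th lower end. In both cases, each arc into which $H(\rho)$ divides the vertical circle meets $O(w^2L)$ boxes of $\mathcal S(\rho)$. The number of added heights is $O(|\mathcal S(\rho)|/(w^2L))$.

   By (4.7), $H(\rho)\neq\emptyset$ implies $w^2\lesssim n$. A rectangle in $\mathcal R_{w'}$ has $O((w'/w)^2)$ descendants in $\mathcal R_w$, so
$$\sum_{\rho\in\mathcal R_w}|H(\rho)|\lesssim\sum_{w'\ge w}\Big(\frac{w'}{w}\Big)^2\frac{n^2}{w'^3}\lesssim\frac{n^2}{w^3}. \tag{4.8}$$

5. *The dissection.* The column over $\rho$ arrives divided at the heights of its parent $\rho'$. Insert the new heights one at a time, and then split each piece along the cut of $\rho$. If $\rho$ is terminal, split off the wall cells of each piece one at a time instead. These last splittings create $O(n^2)$ nodes with $\beta\lesssim L$, which is consistent with (4.5).

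   Every other node has the form $T=\rho\times U$, with $\rho\in\mathcal R_w$ and $U$ an arc or the whole circle. A box counted by $\beta(T)$ meets an end of $U$, or its projection meets $\partial\rho$. In the latter case it belongs to $\mathcal S(\rho')$ and meets the arc of $H(\rho')$ containing $U$. Step 4 therefore gives $\beta(T)\lesssim w^2L$. Over the initial square this follows directly from (4.7).

   If $H(\rho)=\emptyset$, there is one node over $\rho$, and $\beta(T)\le|\mathcal S(\rho)|$. Otherwise $w^2\lesssim n$ and there are $O(|H(\rho)|)$ nodes over $\rho$. By (4.7) and (4.8), the nodes at scale $w$ satisfy
$$\beta(T)\lesssim L\min(n,w^2),\qquad\sum_T\beta(T)\lesssim Ln^2/w.$$
Summing over dyadic $w$ gives
$$\sum_T\beta(T)^q\lesssim L^q\sum_w\min(n,w^2)^{q-1}\,\frac{n^2}{w}\lesssim L^qn^{q+1/2},$$
because the terms decay geometrically on both sides of $w=\sqrt n$.

Finally, the cuts at each of the $O(\log n)$ depths of the tree of rectangles are found by sorting the $O(n^2L)$ pairs $(\lambda,g)$ with $g\in\Gamma\cap Q_\lambda$. ∎

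### 4.3. Variable coefficients and advection

Only the dominant skew-symmetric terms and the constraints need constant coefficients in the bulk.

**Corollary 4.1.** *Replace $a$ in (2.5) by a local bilinear form $a'$, possibly nonsymmetric, such that for some $\chi\ge1$*
$$a'(y,y)\ge\chi^{-1}|y|_a^2,\qquad|a'(x,y)|\le\chi|x|_a|y|_a .$$
*Suppose the new problem is solvable, and replace $\tilde a$ in $\mathcal P$ by $\chi^3K\tilde a$. Then (3.3) contracts in $|\cdot|_{\tilde a}$ with factor $(1-\chi^{-4}K^{-2})^{1/2}$. The set-up cost and the cost per iteration are those of Theorem 4.1.*

*Proof.* Put $c=\chi^3K$, and let $G$ represent $a'$ with respect to $\tilde a$ on $X/\ker\tilde a$. Then $|Ge|_{\tilde a}\le\chi|e|_{\tilde a}$ and $\tilde a(Ge,e)\ge|e|^2_{\tilde a}/(\chi K)$. As in Theorem 3.1, each step is solvable and
$$|e^{(k+1)}|^2_{\tilde a}\le|e^{(k)}-c^{-1}Ge^{(k)}|_{\tilde a}^2\le\Big(1-\frac2{\chi Kc}+\frac{\chi^2}{c^2}\Big)|e^{(k)}|^2_{\tilde a}.$$
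The bracket equals $1-\chi^{-4}K^{-2}$. Scaling $\tilde a$ does not change the structure in Section 4.1. ∎

This covers viscosities and diffusivities of bounded contrast. It also covers implicit skew-symmetric advection at bounded advective Courant number, with no restriction on $f\Delta t$ or $N_b\Delta t$.

### 4.4. Other wall configurations and magnetized flows

The wall matrices may vary from cell to cell. No-slip, Navier slip with any friction coefficient, bottom drag and thermal Robin conditions can therefore be mixed freely. A bounded number of extra unknowns per wall cell can be included as components that are constrained to vanish away from the wall. Each term of $a$ in (2.3) may also carry its own nonnegative coefficient. This permits different horizontal and vertical viscosities, and the hydrostatic limit in which the terms containing $u_3$ and $\bar u_3$ are dropped from $a$.

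Consider next inductionless MHD in a uniform field along $e_3$. With electric potential $\Phi$, the dissipation gains the Joule term
$$\nu\,\mathrm{Ha}^2\,\|u\times e_3-\nabla\Phi\|^2,$$
where $\mathrm{Ha}$ is the Hartmann number. Take $\Phi\in E^0_0$ and $\bar\Phi\in E^{2*}_0$, scaled by $h^{-1}$. The discrete Joule term is
$$\nu\,\mathrm{Ha}^2\big(\|u_\perp+d\Phi\|^2+\|D_3\Phi\|^2+\|\bar u_\perp-d^T\bar\Phi\|^2+\|D_3\bar\Phi\|^2\big).$$
All four operators are compatible. Insulating walls are natural conditions, perfectly conducting walls are constraints $\mathsf B_g$, and thin conducting walls contribute to $\mathsf A_g$. Theorems 3.1 and 4.1 thus hold uniformly in the Hartmann number and the wall conductance, jointly with the Ekman number. When $f=0$ the two grids decouple, and the results apply to a single MAC grid.

## Appendix A. Discrete wavelet families

The following is a discrete version of the construction in [19]. We write $D$ for the centred difference in one variable.

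**Lemma A.1.** *For integers $|t|\le2$ there are real $n$-periodic functions $\varphi^t_{j,l}$ $(0\le j\le J)$ and $\psi^t_{j,l}$ $(1\le j\le J)$ on $\mathbb Z+t/2$, with $l$ taken modulo $2^{-j}n$. They are supported within distance $O(2^j)$ of $2^jl$ and have the following properties.*

*(i) The $\varphi^t_{0,l}$ are the unit vectors. The functions of scale $j$ are obtained from the $\varphi^t_{j-1,l}$ by filters of fixed length.*

*(ii) For $t\ge-1$, we have $2^jD\psi^t_{j,l}=\psi^{t-1}_{j,l}$, and $2^jD\varphi^t_{j,l}$ is the difference of two consecutive functions $\varphi^{t-1}_{j,l'}$ with $|l'-l|\le1$.*

*(iii) The $\psi^t_{j,l}$ have mean zero, and*
$$(\varphi^t_{j,l},\varphi^{-t}_{j,l'})=\delta_{ll'},\qquad(\psi^t_{j,l},\psi^{-t}_{j',l'})=(-1)^t\delta_{jj'}\delta_{ll'},\qquad(\psi^t_{j,l},\varphi^{-t}_{j',l'})=0\ \text{ for }j'\ge j.$$

*(iv) The families $\{\psi^t_{j,l}\}$ and the families (3.9) are Bessel, with an absolute constant.*

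*Proof.* We use the following result of Daubechies [9, Chapters 6 and 7]. There is a trigonometric polynomial $m_0$ with real coefficients such that:

- $m_0(0)=1$ and $|m_0(\xi)|^2+|m_0(\xi+\pi)|^2=1$;
- its only zero modulo $2\pi$ is at $\pi$, and has order at least $3$;
- $\Pi(\xi)=\prod_{r\ge1}m_0(2^{-r}\xi)$ is the Fourier transform of a compactly supported $C^6$ function.

Put $m_1(\xi)=e^{-\mathrm i\xi}\,\overline{m_0(\xi+\pi)}$, and let $\hat D(\xi)=2\mathrm i\sin(\xi/2)$ be the symbol of $D$. By the order of the zero,
$$m_0^t(\xi)=m_0(\xi)\cos^t(\xi/2),\qquad m_1^t(\xi)=m_1(\xi)\,(2\hat D(\xi))^{-t}$$
are the symbols of finitely supported real sequences on $\mathbb Z+t/2$, and $m_1^t(0)=0$. Define
$$\hat\varphi^t_j(\xi)=2^{j/2}\prod_{r=0}^{j-1}m^t_0(2^r\xi),\qquad\hat\psi^t_j(\xi)=\sqrt2\,m_1^t(2^{j-1}\xi)\,\hat\varphi^t_{j-1}(\xi).$$
Let $\epsilon\in\{0,1\}$ be the parity of $t$. Translate $\varphi^t_j$ by $2^j(l+\epsilon/2)$ and $\psi_j^t$ by $2^jl$, and periodize. This gives the supports, property (i) and the vanishing means. The double-angle formula yields
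$$\hat\varphi^t_j=\hat\varphi^0_j\Big(\frac{\hat D(2^j\xi)}{2^j\hat D(\xi)}\Big)^t,\qquad\hat\psi^t_j=\hat\psi^0_j\,\big(2^j\hat D(\xi)\big)^{-t}, \tag{A.1}$$
which proves (ii).

For (iii), observe that
$$m_0^t\,\overline{m_0^{-t}}=|m_0|^2,\qquad m_1^t\,\overline{m_1^{-t}}=(-1)^t|m_1|^2,\qquad m_1^t\,\overline{e^{-\mathrm i\epsilon\xi}m_0^{-t}}=m_1\overline{m_0}\;e^{\mathrm i\epsilon\xi}\hat D(2\xi)^{-t}.$$
The factor $e^{\mathrm i\epsilon\xi}\hat D(2\xi)^{-t}$ is $\pi$-periodic. Adding the values at $\xi$ and $\xi+\pi$ therefore gives $1$, $(-1)^t$ and $0$, respectively. This is (iii) for $j=j'=1$. The general case follows from (i) by induction, and periodization preserves these relations.

For (iv), let $|\xi|\le\pi$ and $\eta=2^j\xi$. We have $\hat\varphi_j^0(\xi)=2^{j/2}\Pi(\eta)/\Pi(\xi)$, and $|\Pi|$ is bounded below on $[-\pi,\pi]$. The function $\Pi$ and its first two derivatives are $O(|\eta|^{-6})$, and $\Pi$ vanishes to order at least $3$ on $2\pi\mathbb Z\setminus\{0\}$. Taylor's formula and (A.1) give
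$$|\hat\varphi^t_j(\xi)|\lesssim2^{j/2}(1+|\eta|)^{-4}.$$
Since $|m_1^t(\eta/2)|\lesssim\min(1,|\eta|)$, each generator $\Psi_j$ of one of the families in (iv), in dimension $q\in\{1,2\}$, satisfies
$$|\hat\Psi_j(\xi)|\lesssim2^{jq/2}\,\Theta(2^j\xi),\qquad\Theta(\eta)=\min(1,|\eta|)\,(1+|\eta|)^{-4}.$$

The translates of $\Psi_j$ run over a lattice of index comparable to $2^{jq}$. Group the discrete frequencies in $(-\pi,\pi]^q$ into cosets of the dual lattice. The sum of $\Theta(2^j\xi)$ over any coset is bounded. Parseval's identity and the Cauchy–Schwarz inequality on each coset thus give
$$\sum_{\text{translates}}|(y,\Psi)|^2\lesssim n^{-q}2^{-jq}\sum_{\text{cosets}}\Big(\sum_{\xi\in\text{coset}}|\hat y(\xi)||\hat\Psi_j(\xi)|\Big)^2\lesssim n^{-q}\sum_\xi|\hat y(\xi)|^2\,\Theta(2^j\xi).$$
Since $\sum_j\Theta(2^j\xi)\lesssim1$ for all $\xi$, summation over $j$ proves (iv). ∎
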